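\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trace}{trace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{center}
{\Large\bf On the parameters of self-dual MRD codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

{\sc Abstract.}
{\small
We show that a self-dual MRD code in $\F_q^{m\times n}$, $m\ge n$, can exist only if both $m$ and $n$ are even, and that for $m=n\equiv 2\pmod 4$ one exists exactly when $q\equiv 3\pmod 4$. No assumption on the structure of the code is needed. For all $q,m,n$ we decide whether some Gabidulin code, or more generally some $\F_{q^m}$-linear MRD code, is equivalent to a self-dual code. We also determine the largest minimum distance of a self-dual code, except for certain parameters with $n\le m<2n$, where two consecutive values remain possible.}

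\section{Introduction.}

Let $k=\F_q$ and $m\ge n\ge 1$. A code is a subspace $\cC\le k^{m\times n}$, and its minimum distance $d(\cC)$ is the least rank of a non-zero element. Deleting $d(\cC)-1$ columns or rows shows that
\begin{equation}\label{singleton}
\dim\cC\le m(n-d(\cC)+1)\quad\mbox{and}\quad \dim\cC\le n(m-d(\cC)+1).
\end{equation}
The codes attaining the first bound, together with the zero code, are the MRD codes. The dual $\cC^\perp$ is formed with respect to $(A,B)=\trace(AB^{\sf T})$, and Delsarte \cite{Delsarte} proved that duality preserves the MRD property. Thus a self-dual code $\cC=\cC^\perp$ has $d(\cC)\le n/2+1$, with equality exactly when it is MRD. We call $\cC$ equivalent to $X\cC Y$ for $X\in\GL_m(k)$ and $Y\in\GL_n(k)$. Transposition and field automorphisms preserve self-duality, so admitting them would not affect our results.

Nebe and Willems \cite{NW} showed that all self-dual codes have minimum distance $1$ if $q$ is even. Their main theorem says that a Gabidulin code of dimension $n^2/2$ in $k^{n\times n}$ is equivalent to a self-dual code precisely when $n\equiv2\pmod4$ and $q\equiv3\pmod4$. For $n=2$ they treated all MRD codes. Berhuy \cite{Berhuy} obtained the same two congruences as necessary conditions for MRD codes in $\F_{q^m}^{\,n}$ that are self-dual for the standard $\F_{q^m}$-bilinear form, and showed that they suffice for $m=n$. He asked whether they are necessary for all self-dual MRD codes in $k^{n\times n}$ \cite[Section 5]{Berhuy}. For rectangular matrices, Morrison \cite{Morrison} enumerated small self-dual codes and asked which parameters admit MRD codes among them.

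Our answer to these questions is collected in Theorem \ref{main}. A self-dual MRD code in $k^{m\times n}$ requires that $q$ be odd and that $m$ and $n$ both be even. Under these conditions
\begin{itemize}
\item there is one if $q\equiv3\pmod4$ and $m,n$ are not both multiples of $4$;
\item there is one if $m\ge2n$ or $(m,n)=(6,4)$;
\item there is none if $q\equiv1\pmod4$ and $m=n\equiv2\pmod4$.
\end{itemize}
In particular, for $4\nmid n$ the criterion of Nebe and Willems governs the existence of arbitrary self-dual MRD codes in $k^{n\times n}$.

After some preparation in Section \ref{spaces}, the non-existence statements are proved in Section \ref{parity}. Section \ref{gabi} extends the existence criterion of \cite{NW} to all $m\ge n$ and all $\F_{q^m}$-linear MRD codes (Theorem \ref{linear}), and removes the hypothesis $m=n$ from Berhuy's existence result (Corollary \ref{vector}). Section \ref{four} deals with $n=4$. There we find parameters for which self-dual MRD codes exist although none is $\F_{q^m}$-linear. In Section \ref{twisted} we show that the two congruences are necessary, for every $n$, in a class of square codes that contains the twisted Gabidulin codes and the Trombetti--Zhou codes. Finally, Section \ref{distance} shows that for odd $q$ the best self-dual codes have minimum distance exactly $\lceil n/2\rceil$ whenever they are not MRD.

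We do not obtain a complete classification. In particular Berhuy's question remains open for arbitrary codes when $4\mid n$. The undecided parameters are listed after Theorem \ref{main}.

\section{Codes in a product of quadratic spaces.}\label{spaces}

Unless stated otherwise, $q$ is odd. A quadratic space is a finite-dimensional $k$-space $V$ with a non-degenerate symmetric bilinear form $x\cdot y$. A Lagrangian is a subspace $L=L^\perp$. We use the following standard facts (see \cite[Chapters 1 and 2]{Scharlau} and \cite[Chapter 6]{LN}).

Quadratic spaces are classified by dimension and determinant modulo squares. A quadratic space of dimension $2$ represents every element of $k^\times$, and every quadratic form in at least three variables has a non-trivial zero. If $\dim V=2s$, the type $\eps(V)$ is $1$ or $-1$ according as $(-1)^s\det V$ is a square or not. The type is multiplicative on orthogonal sums, and $x\cdot x=0$ has $q^{2s-1}+\eps(V)(q^s-q^{s-1})$ solutions. Lagrangians exist if and only if $\eps(V)=1$, and then every totally isotropic subspace lies in one.

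\begin{lemma}\label{hermitian}
Let $F=\F_{q^{2s}}$ and $a\in\F_{q^s}^\times$. Then the form $\Tr_{F/k}(axy^{q^s})$ on $F$ has type $-1$.
\end{lemma}

\begin{proof}
The norm from $F^\times$ onto $\F_{q^s}^\times$ has fibres of size $q^s+1$. So the number of zeros of the quadratic form is $1+(q^s+1)(q^{s-1}-1)=q^{2s-1}-q^s+q^{s-1}$.
\end{proof}

From now on $W$ and $V$ are quadratic spaces of dimensions $m\ge n$. We consider codes in $W\otimes V$, with the inner product $(w\otimes v,w'\otimes v')=(w\cdot w')(v\cdot v')$. The rank of $c\in W\otimes V$ is the least dimension of a subspace $U\le V$ with $c\in W\otimes U$, and also the least dimension of a subspace $U'\le W$ with $c\in U'\otimes V$.

The standard forms on $k^m$ and $k^n$ give the space $k^{m\times n}$ of the introduction. Hence a code in $k^{m\times n}$ is equivalent to a self-dual code if and only if it is self-dual for some forms of square determinant on $k^m$ and $k^n$. This is the criterion of \cite[Section 4]{NW}. For even $n$ the standard form satisfies
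\begin{equation}\label{type}
\eps(k^n)=-1\iff q\equiv3\pmod4\ \mbox{ and }\ n\equiv2\pmod4 .
\end{equation}

Put $K=\F_{q^m}$ and let $\sigma$ be the Frobenius automorphism of $K/k$. It acts on $V_K=K\otimes V$ through the first factor, and we extend the form of $V$ to a $K$-bilinear form on $V_K$. If $g\in V_K$ has rank $n$ and $0\le\ell\le n$, then the Gabidulin code
$$\cG_\ell(g)=Kg+K\sigma(g)+\dots+K\sigma^{\ell-1}(g)$$
is an MRD code of dimension $m\ell$ over $k$ \cite{Delsarte,Gabidulin}. A code in $W\otimes V$ is called $K$-linear, respectively a Gabidulin code, if it becomes a $K$-subspace, respectively some $\cG_\ell(g)$, under a $k$-linear identification of $W$ with $K$.

The next lemma is the usual shortening and puncturing, arranged so as to respect the inner product.

\begin{lemma}\label{reduce}
Let $\cC\le W\otimes V$ be an MRD code of dimension $m\ell$, where $1\le\ell\le n/2$.
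\begin{itemize}
\item[\rm(i)] If $H\le V$ is a hyperplane, then $\cC\cap(W\otimes H)$ is an MRD code in $W\otimes H$ of dimension $m(\ell-1)$.
\item[\rm(ii)] If $0\ne v\in V$ is isotropic, then the image of $\cC\cap(W\otimes v^\perp)$ in $W\otimes(v^\perp/kv)$ is an MRD code of dimension $m(\ell-1)$. It is self-orthogonal if $\cC$ is.
\item[\rm(iii)] If $\cC$ is a Gabidulin code, so are the codes in {\rm(i)} and {\rm(ii)}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The intersection has dimension at least $m(\ell-1)$, and its non-zero elements have rank at least $n-\ell+1$. Now apply (\ref{singleton}).

(ii) The projection lowers ranks by at most one, so non-zero words have images of rank at least $n-\ell>0$. Hence it is injective on the code in (i), and the image is MRD. It also preserves inner products.

(iii) Let $\cC=\cG_\ell(g)$ and $g=\sum g_i\otimes v_i$, where $v_1,\dots,v_n$ is a basis of $V$ with $v_1,\dots,v_{n-1}\in H$. After scaling $g$ we have $g_n=1$. Since $\sigma-1$ has kernel $k$ on $K$, the vector $h=\sigma(g)-g\in H_K$ has rank $n-1$. The code $\cG_{\ell-1}(h)$ lies in $\cC\cap H_K$, and the dimensions agree. In (ii) the image of $h$ has rank $n-2$.
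\end{proof}

Note that $V$ is isometric to the orthogonal sum of $v^\perp/kv$ and a hyperbolic plane. So for even $n$ the passage in (ii) preserves the type, and it takes self-dual codes to self-dual codes.

\section{Two parity conditions.}\label{parity}

The following lemma is a form of the classical division of Lagrangians into two families. A related use of alternating matrices, for $K$-linear codes, is in \cite[Section 3]{Berhuy}.

\begin{lemma}\label{families}
Let $\cC,L_1,L_2$ be Lagrangians of a quadratic space with $\cC\cap L_1=\cC\cap L_2=0$. Then $\dim L_1-\dim(L_1\cap L_2)$ is even.
\end{lemma}

\begin{proof}
Both $L_i$ are complements of $\cC$, so $L_2=\{x+\varphi(x)\mid x\in L_1\}$ for a linear map $\varphi:L_1\to\cC$ with kernel $L_1\cap L_2$. As all three spaces are totally isotropic, the form $x\cdot\varphi(y)$ on $L_1$ is alternating. The pairing of $L_1$ with $\cC$ is perfect, so the radical of this form is $\ker\varphi$. An alternating form has even rank.
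\end{proof}

\begin{theorem}\label{necessary}
Suppose that $W\otimes V$ contains a self-dual MRD code $\cC$. Then $m$ and $n$ are even. If moreover $m=n$ and $\eps(W)=\eps(V)=1$, then $4\mid n$.
\end{theorem}

\begin{proof}
Since $d(\cC)=n/2+1$, we have $n=2r$ for an integer $r$. The code $\cC$ meets $W\otimes U$ and $U'\otimes V$ trivially whenever $\dim U=\dim U'=r$.

Assume that $m$ is odd. From $\det(W\otimes V)=(\det W)^n(\det V)^m$ we get $\eps(V)=\eps(W\otimes V)=1$. So $V$ is an orthogonal sum of hyperbolic planes. Choosing an isotropic line in each plane, and then changing one of these choices, gives Lagrangians $U_1,U_2$ of $V$ with $\dim(U_1\cap U_2)=r-1$. The Lagrangians $W\otimes U_1$ and $W\otimes U_2$ intersect in codimension $m$, contrary to Lemma \ref{families}.

Now let $m=n$, and let $U\le V$ and $U'\le W$ be Lagrangians. Then $W\otimes U$ and $U'\otimes V$ are Lagrangians of dimension $2r^2$, and their intersection $U'\otimes U$ has dimension $r^2$. By Lemma \ref{families}, $r$ is even.
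\end{proof}

\section{Gabidulin codes in $k^{m\times n}$.}\label{gabi}

\subsection{Bilinear forms on $K$.}\label{forms}

Write $\Tr=\Tr_{K/k}$. We identify $K\otimes K$ with $K^m$ by $x\otimes y\mapsto(x\sigma^i(y))_{i\in\Z/m}$ and denote the standard basis by $(e_i)$. Then $\sigma(e_i)=e_{i+1}$. As the conjugates of $e_0$ span $K\otimes K$, the rank of $e_0$ is $m$, and
$$\cG_\ell(e_0)=Ke_0+\dots+Ke_{\ell-1}.$$
For $a=(a_j)\in K^m$ let $\beta_a(x,y)=\sum_j\Tr(a_jx\sigma^j(y))$. Since $1\otimes y=\sum_i\sigma^i(y)e_i$, the $K$-bilinear extension of $\beta_a$ is given by
\begin{equation}\label{gram}
e_i\cdot e_{i+j}=\sigma^i(a_j).
\end{equation}
So $a\mapsto\beta_a$ is injective, and by dimension every $k$-bilinear form on $K$ is some $\beta_a$. If $\beta_a$ is symmetric, its support $\{j\mid a_j\ne0\}$ is closed under negation. We put $D=\det(e_i\cdot e_j)$. This is the determinant of $\beta_a$ divided by that of $\Tr(xy)$, both taken in the same $k$-basis. Two kinds of forms will be used repeatedly.
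\begin{itemize}
\item[(T)] For $\Tr(axy)$ with $a\in K^\times$, the $e_i$ are pairwise orthogonal and $D=N_{K/k}(a)$. The norm is surjective, so every quadratic space of dimension $m$ arises in this way (compare \cite[Section 5]{Berhuy}).
\item[(H)] For $m=2s$ the form $\Tr(x\sigma^s(y))$ has type $-1$ by Lemma \ref{hermitian}. Here $e_i\cdot e_j=0$ unless $j=i+s$, and $D=(-1)^s$.
\end{itemize}
If $W=(K,\beta_b)$ and $V$ is arbitrary, the inner product on $W\otimes V=V_K$ is
\begin{equation}\label{product}
(c,c')=\sum_j\Tr\bigl(b_j\;c\cdot\sigma^j(c')\bigr),
\end{equation}
as one checks on pure tensors. In particular, if $W$ carries a form (T), then a $K$-subspace of $V_K$ is self-orthogonal if and only if it is totally isotropic for the $K$-bilinear form.

\subsection{Existence of self-dual $K$-linear codes.}

We start from codes of length $m$. For the standard form on $V$ these are known: the Euclidean ones from \cite{NW,Berhuy}, and the Hermitian ones from Ho \cite{Ho}, who extended work of Islam and Horlemann \cite{IH} to odd $q$. We need both types of $V$, since the type is preserved when we pass to smaller $n$.

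\begin{prop}\label{construct}
Let $m$ and $n$ be even.
\begin{itemize}
\item[\rm(i)] If $\eps(V)=-1$, then some Gabidulin code is a Lagrangian of $V_K$.
\item[\rm(ii)] If $\eps(V)=-1$ or $\eps(W)=-1$, then $W\otimes V$ contains a self-dual Gabidulin code.
\item[\rm(iii)] If $\eps(W)=1$ and $m\ge2n$, then $W\otimes V$ contains a self-dual MRD code. For $4\mid m$ it can be chosen to be a Gabidulin code.
\end{itemize}
\end{prop}

\begin{proof}
Let $m=2s$. By Lemma \ref{reduce} it suffices to prove (i) and (ii) for $n=m$. Put $\cG=\cG_s(e_0)$.

If $\eps(V)=-1$, take $V=K$ with the form (H). Then $\cG$ is totally isotropic, which proves (i). Taking $W=K$ with a suitable form (T) gives (ii) in this case.

If $\eps(W)=-1$, take the form (H) on $W$ and a suitable form (T) on $V$. Then $\cG$ is orthogonal to $\sigma^s(\cG)=Ke_s+\dots+Ke_{2s-1}$ for the $K$-bilinear form. So $\cG$ is self-dual by (\ref{product}).

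For (iii) write $W=W_1\perp W_2$, where both $W_i$ have type $-1$ and even dimension at least $n$. By (ii) there are self-dual Gabidulin codes $\cC_i\le W_i\otimes V$. The code $\cC_1\oplus\cC_2$ is self-dual, and the rank of a word is at least the rank of either component. Hence it is MRD. If $4\mid m$, we may take for $W_1$ and $W_2$ two copies of $F=\F_{q^{s}}$, and for $\cC_1$ and $\cC_2$ the $F$-span of $g,\dots,\sigma^{n/2-1}(g)$ for the same $g\in F\otimes V$. Identifying $F\oplus F$ with $K$ as an $F$-space turns $\cC_1\oplus\cC_2$ into $\cG_{n/2}(g)$.
\end{proof}

\begin{theorem}\label{linear}
For any prime power $q$ and any $m\ge n$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] Some Gabidulin code in $k^{m\times n}$ is equivalent to a self-dual code.
\item[\rm(b)] Some $K$-linear MRD code in $k^{m\times n}$ is equivalent to a self-dual code.
\item[\rm(c)] $q$ is odd, $m$ and $n$ are even, and at least one of the following holds:
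\begin{itemize}
\item[\rm(1)] $q\equiv3\pmod4$, and $m,n$ are not both multiples of $4$;
\item[\rm(2)] $4\mid m$ and $m\ge2n$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{type}), condition (1) says that $k^m$ or $k^n$ has type $-1$. So (c) implies (a) by Proposition \ref{construct}, and (a) clearly implies (b).

Assume (b). Then $q$ is odd by \cite[Theorem 3.1]{NW}, and $m$ and $n=2r$ are even by Theorem \ref{necessary}. Suppose that (1) fails. Then we have a form on $W=K$ and a self-dual MRD code $\cC$ which is a $K$-subspace of $W\otimes V$, where $\eps(W)=\eps(V)=1$. Consider the algebra
$$\cA=\{X\in\End_k(W)\mid (X\otimes1)\cC\subseteq\cC\}$$
(for Gabidulin codes, compare \cite{LiN}). It contains $K$, so $W$ is a simple $\cA$-module and the centralizer $F$ of $\cA$ is a subfield of $K$. By the double centralizer theorem $\cA=\End_F(W)$. Put $f=[F:k]$. Since $\cC=\cC^\perp$, the algebra $\cA$, and hence $F$, is closed under taking adjoints $X\mapsto X^*$.

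\smallskip\noindent
Claim 1: $f$ and $m/f$ are even.

Applying Lemma \ref{reduce} (ii) $r-1$ times gives an $\cA$-invariant self-dual MRD code $\cC'\le W\otimes H$, where $H$ is a hyperbolic plane with isotropic basis $u,v$. As $d(\cC')=2$, we have
$$\cC'=\{w\otimes u+Sw\otimes v\mid w\in W\}$$
with $S\in\GL(W)$. Invariance under $\cA$ gives $S\in F$, and self-duality gives $S^*=-S$. So $*$ is an automorphism of order $2$ of $F/k$, and $f$ is even. The rule $\Tr_{F/k}(\lambda h(x,y))=(\lambda x)\cdot y$ for all $\lambda\in F$ defines a non-degenerate Hermitian form $h$ on the $F$-space $W$. An orthogonal basis for $h$ and Lemma \ref{hermitian} show that $1=\eps(W)=(-1)^{m/f}$.

\smallskip\noindent
Claim 2: $f\ge n$.

Write $W$ as a direct sum of $m/f$ one-dimensional $F$-spaces $W_i$. The projections lie in $\cA$, so $\cC$ is the direct sum of the codes $\cC\cap(W_i\otimes V)$. One of them has dimension at least $fr$, and its minimum distance is at least $r+1$. Deleting $r$ of its $f$ rows gives $fr\le n(f-r)$, that is, $f\ge n$.

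\smallskip
The two claims yield (2).
\end{proof}

\begin{cor}\label{vector}
Let $q$ be any prime power and $m\ge n$. There is a $K$-linear MRD code in $K^n$ which is self-dual for the form $\sum x_iy_i$ if and only if $q\equiv3\pmod4$, $n\equiv2\pmod4$ and $m$ is even.
\end{cor}

\begin{proof}
The necessity of the three conditions is proved in \cite[Section 4]{Berhuy}. They are sufficient by (\ref{type}) and Proposition \ref{construct} (i).
\end{proof}

\section{Codes with four columns.}\label{four}

In this section $V=k^{2\times2}$ with $v\cdot v=\det v$, so $n=4$ and $\eps(V)=1$. On the space $\fs$ of matrices of trace $0$ we use the form $\ip xy=\frac12\trace(xy)$, for which $x^2=\ip xx I_2$. Its determinant is $-1$ modulo squares. Hence, if $\ip aa\ne0$, the plane $a^\perp\le\fs$ is anisotropic exactly when $\ip aa$ is a non-square. Put
$$R(a,x)=\ip ax^2-\ip aa\ip xx .$$

Let $E\ne k$ be a finite extension of $k$, and let $W=E^2$ with the form $\Tr_{E/k}(w_1w_2'+w_2w_1')$. Then $\eps(W)=1$ and $W\otimes V=V_E\oplus V_E$. For $a,b\in\fs_E$ the map $S_{a,b}:v\mapsto av+vb$ is skew-adjoint on $V_E$. These maps form a space of dimension $6$, so they are all the skew-adjoint maps. The graph
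$$\cC_{a,b}=\{(v,S_{a,b}v)\mid v\in V_E\}$$
is a self-dual code.

\begin{lemma}\label{pluecker}
$\cC_{a,b}$ is an MRD code if and only if the system
$$\ip xx=\ip yy,\qquad R(a,x)=R(b,y)$$
has no solution $(x,y)\ne(0,0)$ in $\fs\times\fs$.
\end{lemma}

\begin{proof}
Let $S=S_{a,b}$ and let $U\le V$ have basis $u,v$. The code meets $W\otimes U=U_E\oplus U_E$ non-trivially if and only if the $4\times4$ determinant $\det(u,v,Su,Sv)$ vanishes. Number the entries of a $2\times 2$ matrix row by row, put $p_{ij}=u_iv_j-u_jv_i$, and let $\tilde u$ be the adjugate of $u$. Define
\begin{align*}
x&=u\tilde v-v\tilde u=\begin{pmatrix}p_{14}-p_{23}&-2p_{12}\\2p_{34}&p_{23}-p_{14}\end{pmatrix},\\
y&=\tilde uv-\tilde vu=\begin{pmatrix}-p_{14}-p_{23}&-2p_{24}\\2p_{13}&p_{14}+p_{23}\end{pmatrix}.
\end{align*}
The Pl\"ucker relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$ becomes $\ip xx=\ip yy$. So the planes $U$ correspond to the non-zero solutions of this equation up to scalars, and it remains to prove the polynomial identity
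$$\det(u,v,Su,Sv)=R(a,x)-R(b,y).$$
We work over the algebraic closure. For $g,h$ of determinant $1$, both sides are unchanged when $u,v,a,b$ are replaced by $guh^{-1},gvh^{-1},gag^{-1},hbh^{-1}$. Diagonalizable matrices are dense, so we may assume that $a={\rm diag}(\lambda,-\lambda)$ and $b={\rm diag}(\mu,-\mu)$. Then $S={\rm diag}(\lambda+\mu,\lambda-\mu,-\lambda+\mu,-\lambda-\mu)$, and Laplace expansion of the left side gives
$$2(\lambda^2-\mu^2)(p_{12}p_{34}+p_{13}p_{24})-2(\lambda^2+\mu^2)p_{14}p_{23}=4\lambda^2p_{12}p_{34}-4\mu^2p_{13}p_{24}.$$
This equals the right side.
\end{proof}

\begin{prop}\label{sixfour}
For every odd $q$ there is a self-dual MRD code in $k^{6\times4}$.
\end{prop}

\begin{proof}
By Proposition \ref{construct} (ii) we may assume that both types are $1$. So we are in the above setting with $E=\F_{q^3}$. Choose $\theta\in E\setminus k$ and put $b=\left(\begin{smallmatrix}0&\theta^2\\1&0\end{smallmatrix}\right)$. For $y=\left(\begin{smallmatrix}y_0&y_1\\y_2&-y_0\end{smallmatrix}\right)\in\fs$ we have
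$$4R(b,y)=(y_1+2\theta y_0-\theta^2y_2)(y_1-2\theta y_0-\theta^2y_2),$$
which is non-zero for $y\ne0$. Hence $R(b,\cdot)$ induces a map from $(\fs\setminus\{0\})/k^\times$ to $E^\times/k^\times$. Both sets have $q^2+q+1$ elements. The map is unchanged under $y_0\mapsto-y_0$, so it is not injective and therefore misses some class. As $q^2+q+1$ is odd, this class is $\alpha^2k^\times$ for some $\alpha\in E^\times$.

Choose $a_0\in\fs$ such that $\ip{a_0}{a_0}$ is a non-square, and put $a=\alpha a_0$. Let $(x,y)$ solve the system of Lemma \ref{pluecker}. Then $R(b,y)=\alpha^2R(a_0,x)\in\alpha^2k$, so $y=0$ and $R(a_0,x)=0$. Now $R(a_0,x)=-\ip{a_0}{a_0}\ip{x'}{x'}$, where $x'$ is the component of $x$ in the anisotropic plane $a_0^\perp$. Thus $x\in ka_0$, and $\ip xx=0$ forces $x=0$. So $\cC_{a,b}$ is MRD.
\end{proof}

For $q\equiv1\pmod4$, Theorem \ref{linear} shows that no such code is $\F_{q^6}$-linear. The second application of Lemma \ref{pluecker} is needed in the next section.

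\begin{lemma}\label{bimodule}
Let $m=n=4$ and $\eps(W)=\eps(V)=1$, and let $\delta\in k$ be a non-square. Let $X\in\End(W)$ be self-adjoint and $J\in\End(V)$ skew-adjoint, with $X^2=\delta$ and $J^2=\delta$. Then no self-dual MRD code is invariant under both $X\otimes1$ and $1\otimes J$.
\end{lemma}

\begin{proof}
Suppose that $\cC$ is such a code. Make $W$ a space over $E=k(\omega)$, $\omega^2=\delta$, by letting $\omega$ act as $X$. The form on $W$ is the trace of a symmetric $E$-bilinear form. If the latter were anisotropic, it would be isometric to the norm form of $\F_{q^4}/E$, and Lemma \ref{hermitian} would give $\eps(W)=-1$. So we may take $W=E^2$ and $V=k^{2\times2}$ as above. Since $\cC$ meets $0\oplus V_E$ trivially, $\cC=\cC_{a,b}$ for some $S_{a,b}$ commuting with $J$.

Write $J=S_{a_0,b_0}$ with $a_0,b_0\in\fs$. As $J^2$ is scalar, so is the map $v\mapsto a_0vb_0$. This map has trace $0$, so it is zero, and $a_0=0$ or $b_0=0$. After applying the isometry $v\mapsto v^{\sf T}$ if necessary, $b_0=0$ and $\ip{a_0}{a_0}=\delta$. Then $a$ commutes with $a_0$, so $a=\alpha a_0$ with $\alpha\in E$.

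Given $y\in\fs$ and $z\in k$, there is an $x\in\fs$ with $\ip{a_0}x=z$ and $\ip xx=\ip yy$, because the form on $a_0^\perp$ takes every value in $k$. To contradict Lemma \ref{pluecker} it therefore suffices to find $(y,z)\ne(0,0)$ with
$$\alpha^2(z^2-\delta\ip yy)=R(b,y).$$
If $\alpha=0$, take $(0,1)$. Otherwise write $b/\alpha=b_1+\omega b_2$ with $b_i\in\fs$, and put $l_i=\ip{b_i}y$. The equation splits into
\begin{align*}
\Phi(y)&:=l_1l_2-\ip{b_1}{b_2}\ip yy=0,\\
\Psi(y)&:=l_1^2+\delta l_2^2+\bigl(\delta-\ip{b_1}{b_1}-\delta\ip{b_2}{b_2}\bigr)\ip yy=z^2 .
\end{align*}
If $\ip{b_1}{b_2}=0$, restrict $y$ to a plane in $b_2^\perp$. There $\Phi$ vanishes, and the ternary form $\Psi(y)-z^2$ has a non-trivial zero. So let $\ip{b_1}{b_2}\ne0$ and $P=kb_1+kb_2$. An isotropic $y\ne0$ in $P^\perp$ gives the solution $(y,0)$. We may thus assume that $P^\perp$ is anisotropic, and in particular that $P$ is non-degenerate. If $\dim P=1$, then $\ip{b_1}{b_1}$ is a non-square, $\Phi(b_1)=0$, and $\Psi(b_1)=\delta\ip{b_1}{b_1}$ is a square, as required.

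Finally let $\dim P=2$ and $P^\perp=kw$, and let $\Delta\ne0$ be the Gram determinant of $b_1,b_2$. Then $\Phi(w)\neq0$ and $\Phi(\xi b_1+\eta b_2+\zeta w)=\Delta\xi\eta+\Phi(w)\zeta^2$. So $\Phi$ vanishes at
$$y=s^2b_1-\Delta^{-1}\Phi(w)t^2b_2+st\,w\qquad(s,t\in k).$$
Where $\Phi=0$ we have $\Psi=l_1^2+\tau l_1l_2+\delta l_2^2$ with a constant $\tau\in k$, and $\tau^2\ne4\delta$ because $\delta$ is a non-square. As $(l_1,l_2)$ is an invertible linear function of $(s^2,t^2)$, we obtain
$$\Psi(y)=c_0s^4+c_1s^2t^2+c_2t^4\quad\mbox{with}\quad c_1^2\ne4c_0c_2 .$$
If $c_0c_2=0$, this quartic has a non-trivial zero. Otherwise it is separable, so $z^2=\Psi(y)$ defines a smooth curve of genus one, which has a $k$-point by the Hasse--Weil bound. In both cases we have a solution with $y\ne0$.
\end{proof}

\section{Codes between two Gabidulin codes.}\label{twisted}

Let $m=n=2r$. In this section $\sigma$ may be any generator of $\Gal(K/k)$; the formulas of Section \ref{forms} remain valid. Sending $x\otimes y$ to the map $t\mapsto x\Tr(yt)$ identifies $K\otimes K$ with $\End_k(K)\cong k^{n\times n}$, and $e_i$ with $\sigma^i$. Put
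$$\cG_-=Ke_1+\dots+Ke_{r-1},\qquad\cG_+=Ke_0+\dots+Ke_r .$$
The twisted Gabidulin codes of Sheekey \cite{Sheekey}, their generalizations \cite{LTZ} and the codes of Trombetti and Zhou \cite{TZ}, taken in dimension $n^2/2$, all lie between $\cG_-$ and $\cG_+$ by their definition. In general they are not $K$-linear.

\begin{theorem}\label{between}
If an MRD code $\cC$ with $\cG_-\subseteq\cC\subseteq\cG_+$ is equivalent to a self-dual code, then $n\equiv2\pmod4$ and $q\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Otherwise $\cC$ is self-dual for spaces $V=(K,\beta_a)$ and $W=(K,\beta_b)$ of type $1$, and $4\mid n$ by Theorem \ref{necessary}. Self-duality gives $\cC\subseteq\cG_+\cap\cG_-^\perp$. Let $A,B\subseteq\Z/n$ be the supports of $a$ and $b$. They are non-empty and closed under negation, and by Lemma \ref{hermitian} neither is $\{r\}$. From (\ref{gram}) and (\ref{product}) we get
$$(xe_i,ye_{i'})=\sum_j\Tr\bigl(b_j\,\sigma^i(a_{i'-i+j})\,x\,\sigma^j(y)\bigr).$$
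Hence $Ke_i\perp Ke_{i'}$ if and only if $i'-i\notin A-B$. As $\cG_-$ is self-orthogonal,
\begin{equation}\label{supports}
A-B\subseteq\{r-1,r,r+1\}.
\end{equation}
Interchanging the two tensor factors maps $Ke_i$ onto $Ke_{-i}$. So we may interchange $V$ and $W$ at the cost of replacing $\sigma$ by $\sigma^{-1}$.

\smallskip\noindent
Case 1: $A$ or $B$ has one element. We may assume that $B=\{0\}$. Then $\cG_-^\perp$ is a $K$-subspace. Since $A\ne\{r\}$, we have $r-1\in A$, so $e_0\notin\cG_-^\perp$. Thus $\cG_+\cap\cG_-^\perp$ has $K$-dimension at most $r$, and so it equals $\cC$. Then $\cC$ is $K$-linear, contrary to Theorem \ref{linear}.

\smallskip\noindent
Case 2: $|A|,|B|\ge2$. By (\ref{supports}) each set lies within three consecutive residues. Neither has the form $\{j,j+1\}$, as such a set is not closed under negation. So each contains two residues with difference $2$, and $A-B$ contains $j-2,j,j+2$ for some $j$. By (\ref{supports}) this forces $n=4$. Then $A$ and $B$ are disjoint, and we may assume that $A=\{1,3\}$ and $B=\{0,2\}$.

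Now $\cG_-=Ke_1$ is orthogonal to $Ke_3$, so no non-zero element of $\cG_-$ is orthogonal to all of $\cG_+$. Hence $\cG_+\cap\cG_-^\perp$ has $k$-dimension $12-4=8$ and equals $\cC$. Choose $\omega\in K^\times$ with $\sigma(\omega)=-\omega$, so that $\omega^2$ is a non-square in $k$. Multiplication by $\omega$ is self-adjoint on $W$ and skew-adjoint on $V$. Both $\omega\otimes1$ and $1\otimes\omega$ preserve every $Ke_i$, hence also $\cG_+\cap\cG_-^\perp$. This contradicts Lemma \ref{bimodule}.
\end{proof}

\section{The largest minimum distance.}\label{distance}

\begin{lemma}\label{isotropic}
For every quadratic space $V$ of dimension $n\le m$, the space $V_K$ contains a totally isotropic Gabidulin code of $K$-dimension $\ell=\lceil n/2\rceil-1$.
\end{lemma}

\begin{proof}
We may assume that $n\ge3$. First let $n=m$. For $c\in K^\times$ give $K$ the form $\Tr\bigl(c(x\sigma^\ell(y)+y\sigma^\ell(x))\bigr)$. By (\ref{gram}), $e_i\cdot e_{i+\ell}=\sigma^i(c)$, and $e_i\cdot e_j=0$ for $j-i\ne\pm\ell$. So $\cG_\ell(e_0)$ is totally isotropic. It remains to realize both square classes of $D$. The Gram matrix is a weighted adjacency matrix of the graph on $\Z/m$ with edges $\{i,i+\ell\}$.

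If $m$ is odd, this graph is an odd cycle and $D=2N_{K/k}(c)$. If $m\equiv2\pmod4$, it consists of two odd cycles and $D=4N_{K/k}(c)$. In both cases $D$ takes every value in $k^\times$. If $4\mid m$, the graph is a cycle of length $m$. Its two perfect matchings and its two orientations give $D=(z-\sigma(z))^2$, where $z=N_{K/\F_{q^2}}(c)$. This is a non-square in $k$ when $z\notin k$. The other square class is supplied by the form (H), which has $D=1$ and for which $\cG_\ell(e_0)$ is also totally isotropic.

If $m-n$ is even, add hyperbolic planes to $V$ and use Lemma \ref{reduce} (ii) and (iii). If $m-n$ is odd, embed $V$ as a hyperplane in a quadratic space $V'$, chosen of type $-1$ if $n$ is odd. Then $V'_K$ contains a totally isotropic Gabidulin code of $K$-dimension $\ell+1$. For even $n$ this is the case just treated, and for odd $n$ it is Proposition \ref{construct} (i). Now use Lemma \ref{reduce} (i) and (iii).
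\end{proof}

\begin{theorem}\label{main}
Let $q$ be odd and $m\ge n$. Assume that $k^{m\times n}$ contains self-dual codes, that is, $mn$ is even and $(-1)^{mn/2}$ is a square in $k$. Let $d$ be the largest minimum distance among them. Then $d=n/2+1$ if there is a self-dual MRD code, and $d=\lceil n/2\rceil$ otherwise. Moreover:
\begin{itemize}
\item[\rm(i)] There is no self-dual MRD code if $m$ or $n$ is odd, or if $q\equiv1\pmod4$ and $m=n\equiv2\pmod4$.
\item[\rm(ii)] For even $m$ and $n$ there is a self-dual MRD code in each of the following cases:
\begin{itemize}
\item[\rm(a)] $q\equiv3\pmod4$, and $m,n$ are not both multiples of $4$;
\item[\rm(b)] $m\ge2n$;
\item[\rm(c)] $(m,n)=(6,4)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Identify $k^m$ isometrically with $K$, equipped with a form (T). Lemma \ref{isotropic} gives a self-orthogonal MRD code $\cG\le k^{m\times n}$ of dimension $m\ell$, where $\ell=\lceil n/2\rceil-1$. It lies in a self-dual code $\cC$, and then $\cC\subseteq\cG^\perp$. The code $\cG^\perp$ is MRD of dimension $m(n-\ell)$, so $d(\cC)\ge\ell+1=\lceil n/2\rceil$. On the other hand, a self-dual code which is not MRD has minimum distance less than $n/2+1$, hence at most $\lceil n/2\rceil$. This proves the statement about $d$.

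Part (i) follows from Theorem \ref{necessary} and (\ref{type}). Part (ii) follows from (\ref{type}) and Propositions \ref{construct} and \ref{sixfour}.
\end{proof}

The theorem leaves the choice between $d=n/2$ and $d=n/2+1$ open exactly in the following cases:
\begin{itemize}
\item $m=n\equiv0\pmod4$;
\item $m,n$ are even with $n<m<2n$ and $(m,n)\ne(6,4)$, and either $q\equiv1\pmod4$ or $m\equiv n\equiv0\pmod4$.
\end{itemize}
By Theorem \ref{linear} a self-dual MRD code with these parameters cannot be $\F_{q^m}$-linear, and for $m=n$ it cannot be equivalent to any of the codes in Theorem \ref{between}.

\end{document}
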